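\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ON}{\mathbf{ON}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill\dag\medskip}

\title{Compactness and elementary embeddings without choice}
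\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in $ZF$, compactness of $\bL_{\kappa,\kappa}$ need not produce any elementary embedding. From a supercompact cardinal, we build a model in which $\bL_{\kappa,\kappa}$ is $\kappa$-chain compact, choice holds for families of any prescribed well-ordered size, and there are no critical cardinals. Conversely, a fully critical cardinal need not make even $\bL_{\omega_1,\omega_1}$ chain compact. We also treat the definability of well-foundedness and the compactness of second-order logic. This answers three questions of Duncan, Karagila, and Osinski.
\end{abstract}

\maketitle

\section{Introduction}

A measurable cardinal can be recognized by an ultrafilter, by an embedding, or by a compactness theorem. Say that a logic is \emph{$\kappa$-chain compact} iff the union of any increasing $\kappa$-sequence of satisfiable theories is satisfiable. The following is classical; see \cite[Section 5]{kanamori} and \cite[Exercise 4.2.6]{ck}.

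\begin{fact}[$ZFC$]\label{zfc-fact}
For an uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item There is a nonprincipal, $\kappa$-complete ultrafilter on $\kappa$.
\item $\kappa$ is the critical point of an elementary embedding into a transitive model.
\item $\bL_{\kappa,\kappa}$ is $\kappa$-chain compact.
\end{enumerate}
\end{fact}

Without choice, (1) is much weaker than (2). It can hold of $\omega_1$ \cite{jech68}, of the first inaccessible \cite{ghk}, or of a cardinal with no normal measure \cite{bg}. This led Hayut and Karagila \cite{hk} to isolate (2). They call $\kappa$ \emph{critical} iff it is the critical point of an elementary $j:V_{\kappa+1}\to\cM$ with $\cM$ transitive. It is \emph{fully critical} iff the same holds with domain $V_\alpha$ for every $\alpha>\kappa$.

Duncan, Karagila, and Osinski \cite{dko} recently took up the place of (3) in this picture. They prove in $ZF$ that $\kappa$ is fully critical iff $\bL_{\kappa,\omega}(Q^{WF})$ is $\kappa$-chain compact, where $Q^{WF}$ is the well-foundedness quantifier \cite[Theorem 3.1]{dko}. Under Dependent Choice ($DC$), well-foundedness is expressible in $\bL_{\omega_1,\omega_1}$, so (3) implies (2). Both directions of the equivalence between (2) and (3) were left open in $ZF$.

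\begin{question}[{\cite[Questions 3.3 and 3.4]{dko}}]\label{dko-q}\
\begin{enumerate}
\item Can $\bL_{\kappa,\kappa}$ be $\kappa$-chain compact when $\kappa$ is not critical? How much choice rules this out?
\item Is it consistent that $\bL_{\omega_1,\omega_1}$ cannot define well-foundedness?
\item If $\kappa$ is fully critical, must $\bL_{\kappa,\kappa}(Q^{WF})$ be $\kappa$-chain compact?
\end{enumerate}
\end{question}

Our main result answers the first of these. Write $AC_\theta$ for the axiom of choice for families indexed by $\theta$.

\begin{theorem}\label{intro-thm}
If $ZFC$ is consistent with a supercompact cardinal, then $ZF$ is consistent with the existence of an inaccessible $\kappa$ such that
\begin{enumerate}
\item $V_\kappa\vDash ZFC$ and $AC_\kappa$ holds;
\item $\bL_{\kappa,\kappa}$ is $\kappa$-chain compact; and
\item there are no critical cardinals.
\end{enumerate}
\end{theorem}

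In (1), $AC_\kappa$ can be improved to $AC_\theta$ for any $\theta$ fixed in advance, and (2) can be improved to any fixed degree of strong compactness (Theorem \ref{main-thm}). Some bound on $\theta$ is necessary: Jensen showed that $DC$ follows if $AC_\theta$ holds for \emph{every} $\theta$ \cite[Chapter 8]{jechac}.

In our model, $\kappa$ is measurable and \L o\'s' Theorem holds in full. What fails is the well-foundedness of the ultrapower. The model is a limit of $ZFC$ models, each equipped with an ultrafilter, and the main point is that these ultrafilters can be amalgamated. Amalgamation makes the limit homogeneous, which puts the ultrafilter in the model and keeps a well-ordering of $\cP(\kappa)$ out. Amalgamating $\theta$-many extensions at once gives $AC_\theta$. This last idea goes back to Jensen's model of $AC_\theta+\neg DC$ \cite[Chapter 8]{jechac}, where one amalgamates supports.

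Section \ref{prelim-sec} collects the background, and Section \ref{main-sec} proves Theorem \ref{intro-thm}. Section \ref{converse-sec} gives a negative answer to Question \ref{dko-q}.(3), so neither of (2) and (3) in Fact \ref{zfc-fact} implies the other in $ZF$. Section \ref{wf-sec} gives a positive answer to Question \ref{dko-q}.(2) with no large cardinals. Section \ref{second-sec} answers \cite[Question 4.4]{dko}, the corresponding question for second-order logic, and lists what we have left open.

\section{Preliminaries}\label{prelim-sec}

We work in $ZF$ unless we say otherwise, and cardinals are initial ordinals. For consistency results, we follow the usual convention of starting from a countable transitive model $V$. For a model $W$, we write $W_\alpha$ for its version of $V_\alpha$. A relation is \emph{well-founded} iff every nonempty subset of its field has a minimal element.

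In $\bL_{\kappa,\kappa}$, conjunctions and blocks of quantifiers are indexed by ordinals below $\kappa$. Languages and theories are arbitrary sets and need not be well-orderable. We use the formulation of $\lambda$-strong compactness by filtrations from Boney \cite{boney}.

\begin{defin}
A logic $\cL$ is \emph{$\cP_\kappa\lambda$-compact} iff $\bigcup_{x\in\cP_\kappa\lambda}T_x$ is satisfiable whenever each $T_x$ is a satisfiable $\cL$-theory and $x\subset y$ implies $T_x\subset T_y$.
\end{defin}

For regular $\kappa\leq\lambda$, this implies $\kappa$-chain compactness, since a chain can be reindexed by $x\mapsto\sup(x\cap\kappa)$. An ultrafilter on $\cP_\kappa\lambda$ is \emph{fine} iff it contains $\{x\mid i\in x\}$ for each $i<\lambda$. The next lemma records how much choice the standard proof uses.

\begin{lemma}\label{los-lem}
Let $\kappa\leq\lambda$ with $\kappa$ regular. Suppose that $I=\cP_\kappa\lambda$ injects into $\theta$, that $AC_\theta$ holds, and that $U$ is a fine, $\kappa$-complete ultrafilter on $I$. Then \L o\'s' Theorem for $\bL_{\kappa,\kappa}$ holds for ultraproducts by $U$, and $\bL_{\kappa,\kappa}$ is $\cP_\kappa\lambda$-compact.
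\end{lemma}

\pf The ultraproduct of nonempty structures is nonempty by $AC_\theta$. Argue by induction on formulas. Conjunctions are handled by $\kappa$-completeness. For a block of $\gamma<\kappa$ existential quantifiers, one direction requires choosing a witnessing tuple in each factor. The other requires choosing representatives for $\gamma$-many equivalence classes. Both are instances of $AC_\theta$.

Given $\seq{T_x\mid x\in I}$, use $AC_\theta$ to choose $M_x\vDash T_x$, all in the language of the union. If $\phi\in T_x$, then $M_y\vDash\phi$ for every $y\supset x$, and the set of these $y$ is in $U$. Thus $\prod M_x/U$ models the union.\epf

We will rule out embeddings with the following reflection argument.

\begin{lemma}\label{reflect-lem}
If $\kappa$ is critical and $\cP(\alpha)$ is in bijection with an ordinal below $\kappa$ for each $\alpha<\kappa$, then $\cP(\kappa)$ is well-orderable.
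\end{lemma}

\pf Let $j:V_{\kappa+1}\to\cM$ have critical point $\kappa$. Each $A\subset\kappa$ equals $j(A)\cap\kappa$, so $\cP(\kappa)\subset\cM$. By elementarity and $\kappa<j(\kappa)$, the model $\cM$ has a bijection between its power set of $\kappa$ and one of its ordinals. Since $\cM$ is transitive, this is an actual ordinal.\epf

If $j$ witnesses that $\mu$ is critical, then $\{A\subset\mu\mid\mu\in j(A)\}$ is a nonprincipal, $\mu$-complete ultrafilter, and $V_\mu\vDash ZF$ \cite{hk}.

Our models have the form $V(x)$, where $x$ belongs to a set-generic extension of $V$. This is the least transitive model of $ZF$ that includes $V$ and contains $x$, and
$$V(x)=\bigcup_{\gamma}L\left(V_\gamma\cup\tc(\{x\})\right);$$
see \cite{grigorieff}. For each transitive set $t$, fix the usual surjection $F_t:\ON\times t^{<\omega}\to L(t)$. Its definition from $t$ is uniform and absolute between transitive models of $ZF$.

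Finally, we use the following theorem of Apter and Gitik.

\begin{fact}[\cite{ag}]\label{ag-fact}
If $\kappa$ is supercompact in a model of $ZFC$, then there is a forcing extension in which $\kappa$ is the least measurable cardinal, is strongly compact, and remains strongly compact after any $\kappa$-directed closed forcing.
\end{fact}

\section{Compactness without critical cardinals}\label{main-sec}

The full version of our main result is the following.

\begin{theorem}\label{main-thm}
Let $V\vDash ZFC$, and let $\kappa\leq\lambda$ and $\theta\geq\lambda^{<\kappa}$ be cardinals of $V$. Suppose that $\Add(\kappa,\theta)$ forces that $\kappa$ is strongly compact. Then there is a model $W$ of $ZF$, between $V$ and a generic extension of $V$, with the following properties.
\begin{enumerate}
\item $W_\kappa=V_\kappa$, and $W$ has no new sequences of ordinals of length $<\kappa$.
\item $AC_\theta$ holds.
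\item There is a fine, $\kappa$-complete ultrafilter on $\cP_\kappa\lambda$, and $\bL_{\kappa,\kappa}$ is $\cP_\kappa\lambda$-compact.
\item $\cP(\kappa)$ is not well-orderable, and $\kappa$ is not critical.
\item If $V$ has no measurable below $\kappa$ and no inaccessible above $\kappa$, then $W$ has no critical cardinals.
\end{enumerate}
\end{theorem}

Fix $V,\kappa,\lambda,\theta$ as in the theorem, and set $I=(\cP_\kappa\lambda)^V$. Let $\bC$ be the poset of partial functions from $\theta$ to $2$ of size $<\kappa$, which is isomorphic to $\Add(\kappa,\theta)$. For $1\leq\mu\leq\theta$, let $\bC^\mu$ be the product of $\mu$ copies with supports of size $<\kappa$. Each $\bC^\mu$ is isomorphic to $\bC$, and so is the part of $\bC$ below any condition. Since $\bC$ is $\kappa$-closed, $\bC$-extensions compute $\bC$ and $I$ in the same way as $V$.

\subsection{Amalgamating ultrafilters}

\begin{defin}\
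\begin{enumerate}
\item A \emph{stage} is a pair $(N,D)$, where $N$ is a $\bC$-generic extension of $V$ and $D\in N$ is a fine, $\kappa$-complete ultrafilter on $I$ in the sense of $N$.
\item $(N,D)<(N',D')$ iff $N'$ is a $\bC$-generic extension of $N$ and $D\subset D'$.
\item Given a stage $(N,D)$, a \emph{$D$-name} is a name in $N$, for $\bC$ or some $\bC^\mu$, that every condition forces to be a $\kappa$-complete ultrafilter on $I$ including $D$.
\end{enumerate}
\end{defin}

Since $\bC^2\cong\bC$, the relation $<$ is transitive and $\kappa$ is strongly compact in every $\bC$-extension of a stage. In such an extension, $D$ generates a $\kappa$-complete filter, because no short sequences are added. This filter extends to a $\kappa$-complete ultrafilter, so $D$-names exist.

By mixing, if a condition $p$ forces that $\dot E$ is a $\kappa$-complete ultrafilter including $D$, then $p$ forces that $\dot E$ is equal to some $D$-name. In particular, whenever $(N,D)<(N[g],D')$, we have $D'=\dot D^g$ for a $D$-name $\dot D$.

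\begin{lemma}[Amalgamation]\label{amal-lem}
Let $(N,D)$ be a stage, let $1\leq\mu\leq\theta$, and let $\seq{\dot D_\xi\mid\xi<\mu}\in N$ be a sequence of $D$-names for $\bC$. If $\seq{g_\xi\mid\xi<\mu}$ is $\bC^\mu$-generic over $N$, then the extension has a $\kappa$-complete ultrafilter on $I$ that includes every $\dot D_\xi^{g_\xi}$.
\end{lemma}

\pf By strong compactness in the extension, it suffices to show that fewer than $\kappa$ sets from $\bigcup_\xi\dot D_\xi^{g_\xi}$ always have a common element. Suppose not. By closure, the counterexample is described by a sequence $\seq{(\xi_i,\dot A_i)\mid i<\gamma}\in N$, where $\gamma<\kappa$ and each $\dot A_i$ is a $\bC$-name. So there is $p\in\bC^\mu$ such that $p(\xi_i)\Vdash\dot A_i\in\dot D_{\xi_i}$ for each $i$, while $p$ forces that the sets $\dot A_i^{\dot g_{\xi_i}}$ have empty intersection.

Work in $N$, and set $s=\{\xi_i\mid i<\gamma\}$. For $\xi\in s$, let $\dot B_\xi$ be a $\bC$-name for the intersection of the $\dot A_i$ with $\xi_i=\xi$, and set
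$$B_\xi=\{x\in I\mid\text{some }q\leq p(\xi)\text{ forces }x\in\dot B_\xi\}.$$
The condition $p(\xi)$ forces that $\dot B_\xi\in\dot D_\xi$ and $\dot B_\xi\subset B_\xi$. Since $\dot D_\xi$ is forced to include the ultrafilter $D$, it follows that $B_\xi\in D$. By $\kappa$-completeness, there is $x\in\bigcap_{\xi\in s}B_\xi$. For each $\xi\in s$, strengthen $p(\xi)$ to force $x\in\dot B_\xi$. As $|s|<\kappa$, the result is a condition below $p$. It forces that $x$ is in all of the sets $\dot A_i^{\dot g_{\xi_i}}$, a contradiction.\epf

We now carry out a Fra\"iss\'e-style construction, outside of $V$.

\begin{lemma}\label{system-lem}
There is a nonempty, countable set $\cS$ of stages such that
\begin{enumerate}
\item $\cS$ is directed and downward closed under $<$; and
\item if $(N,D)\in\cS$, $\dot D$ is a $D$-name for $\bC$, and $p\in\bC$, then there is $g\ni p$ generic over $N$ with $(N[g],\dot D^g)\in\cS$.
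\end{enumerate}
\end{lemma}

\pf We build stages $(N_0,D_0)<(N_1,D_1)<\dots$ and let $\cS$ consist of the stages that lie below one of them. Then (1) holds. There are only countably many stages below a given one, since each is determined by two of its elements. So by bookkeeping, it is enough to show how to take care of a single instance $((N,D),\dot D,p)$ of (2) with $(N,D)<(N_k,D_k)$.

Write $N_k=N[h]$ and $D_k=\dot E^h$, where $\dot E$ is a $D$-name. Let $g\ni p$ be $\bC$-generic over $N_k$, and set $N_{k+1}=N_k[g]$. By Lemma \ref{amal-lem} with $\mu=2$, there is a $\kappa$-complete ultrafilter $D_{k+1}\in N_{k+1}$ including both $D_k$ and $\dot D^g$. Since $N_{k+1}=N[g][h]$, both $(N_k,D_k)$ and $(N[g],\dot D^g)$ are below $(N_{k+1},D_{k+1})$.\epf

\subsection{The limit model}

Fix $\cS$ as above, and set
$$R=\bigcup_{(N,D)\in\cS}\cP(\theta)^N,\qquad U=\bigcup_{(N,D)\in\cS}D.$$
By directedness, $U\cap N=D$ for each $(N,D)\in\cS$. Our model will be $W=V(R,U)$. To analyze it, we show that $(R,U)$ is generic over \emph{every} stage in $\cS$, below \emph{any} condition. This is modeled on the familiar analysis of the reals of a symmetric collapse, which begins with \cite{solovay}.

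Given $(N,D)\in\cS$, define $\bP(D)$ in $N$ as follows. A condition is a triple $(n,p,\dot D)$, where $n<\omega$, $p\in\bC^n$, and $\dot D$ is a $D$-name for $\bC^n$. Here $\bC^0$ is trivial, and the names come from a set that represents all $D$-names up to forced equality. The order is
$$(m,q,\dot E)\leq(n,p,\dot D)\iff m\geq n,\quad q\rest n\leq p,\quad\text{and}\quad q\Vdash\dot D\subset\dot E.$$
We call $n$ the \emph{length} of the condition. Every condition has extensions of greater length, because names for larger ultrafilters exist over each stage.

A generic filter $G$ determines a sequence $\bar g=\seq{g_k\mid k<\omega}$ of $\bC$-generic filters. Let $\dot R$ name $\bigcup_n\cP(\theta)^{N[\bar g\rest n]}$, and let $\dot U$ name the union of the $\dot D^{\bar g\rest n}$ for $(n,p,\dot D)\in G$.

\begin{lemma}\label{rep-lem}
For each $(N,D)\in\cS$ and $r\in\bP(D)$, there is $G\ni r$ generic over $N$ with $\dot R^G=R$ and $\dot U^G=U$.
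\end{lemma}

\pf Say that $h$ is \emph{good of length $n$} iff it is $\bC^n$-generic over $N$ and $(N[h],U\cap N[h])\in\cS$. The empty sequence is good. Say that such an $h$ \emph{realizes} $(m,q,\dot E)$ iff $m\leq n$, $q\in h\rest m$, and $\dot E^{h\rest m}\subset U$.

\medskip
\noindent{\bf Claim:} Let $h$ be good of length $n$, and let $\dot D$ be a $D$-name with $\dot D^h=U\cap N[h]$. If $m>n$, $q\rest n\in h$, and $(m,q,\dot E)\leq(n,q\rest n,\dot D)$, then $h$ has a good extension that realizes $(m,q,\dot E)$.

Over $N[h]$, the name $\dot E$ becomes a name for $\bC^{m-n}\cong\bC$, and $q\rest[n,m)$ forces it to be a $\kappa$-complete ultrafilter including $U\cap N[h]$. By mixing and Lemma \ref{system-lem}.(2), there is a generic $g$ containing $q\rest[n,m)$ such that $(N[h\times g],\dot E^{h\times g})\in\cS$. Then $h\times g$ is as required, which proves the claim.
\medskip

Applying the claim with $n=0$, we find a good $h$ that realizes an extension of $r$. We can then extend any good $h$ in two ways.
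\begin{itemize}
\item Let $\Delta\in N$ be dense open in $\bP(D)$, and take $\dot D$ as in the claim. The set of $q\rest n$ such that some $(m,q,\dot E)\in\Delta$ with $m>n$ extends $(n,q\rest n,\dot D)$ is dense in $\bC^n$. So $h$ meets this set, and the claim gives a good extension of $h$ that realizes a member of $\Delta$.
\item Let $(N',D')\in\cS$. Some stage of $\cS$ lies above both $(N',D')$ and $(N[h],U\cap N[h])$, and its model has the form $N[h][g]$. So $h\times g$ is good and $N'\subset N[h\times g]$.
\end{itemize}
Alternate these steps, running through the countably many $\Delta$ and $(N',D')$. This builds a sequence $\bar g$. Let $G$ be the set of conditions realized by a good initial segment of $\bar g$.

The set $G$ is upward closed, contains $r$, and meets each $\Delta$. Given two members of $G$, take a good $h=\bar g\rest n$ that realizes both, and take $\dot D$ as in the claim. Both of their names evaluate to subsets of $U\cap N[h]=\dot D^h$. Some $p\in h$ forces these two inclusions and extends both of their middle coordinates. Then $(n,p,\dot D)\in G$ is a common extension. So $G$ is a generic filter, and it determines $\bar g$. Since the good initial segments of $\bar g$ give a cofinal subset of $\cS$, we have $\dot R^G=R$ and $\dot U^G=U$.\epf

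In particular, $(R,U)$ belongs to a generic extension of $V$, so $W=V(R,U)$ is a model of $ZF$. If $(N,D)\in\cS$, then $N=V[g]$ for some $g$ coded in $R$. Thus $N\subset W$ and $W=N(R,U)$.

Every member of $R\cup U$ belongs to some stage of $\cS$. Using the maps $F_t$ and directedness, we get a class function $F$, definable in $W$ from $R$ and $U$, such that
\begin{center}
every element of $W$ is $F(a)$ for some $(N,D)\in\cS$ and $a\in N$.
\end{center}
Say that $(N,D)\in\cS$ \emph{supports} a set iff that set is definable in $W$ from $R$, $U$, and parameters in $N$. So each element of $W$ has a support.

\begin{lemma}\label{def-lem}
For each formula $\phi$, there is a formula $\phi^*$, with parameters $\kappa,\theta,I$, such that for all $(N,D)\in\cS$ and $a\in N$,
$$W\vDash\phi(a,R,U)\iff N\vDash\phi^*(a,D).$$
Consequently, if $(N,D)$ supports $X$ and $Y\in N$, then $X\cap Y\in N$.
\end{lemma}

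\pf Let $\phi^*(a,D)$ say that every condition of $\bP(D)$ forces that $\check N(\dot R,\dot U)\vDash\phi(\check a,\dot R,\dot U)$, where $\check N$ is the ground model. If this holds, then $W\vDash\phi(a,R,U)$ by Lemma \ref{rep-lem}. If it fails, then some $r$ forces the negation, and Lemma \ref{rep-lem} applied to $r$ gives $W\vDash\neg\phi(a,R,U)$. For the last sentence, apply this to a formula that defines membership in $X$ and use Separation in $N$.\epf

Note that $\phi^*$ does not depend on the stage. This is what allows a stage to predict where witnesses will appear.

\begin{lemma}\label{ac-lem}
$W\vDash AC_\theta$.
\end{lemma}

\pf Let $\seq{X_\xi\mid\xi<\theta}=F(c)$ be a sequence of nonempty sets, where $c\in N$ and $(N,D)\in\cS$. Let $\phi(a,\xi,c,R,U)$ say that $F(a)\in F(c)(\xi)$, and let $\psi(\xi,c,D')$ be $\exists a\,\phi^*(a,\xi,c,D')$.

Fix $\xi<\theta$. Some element of $X_\xi$ is $F(a)$ for an $a$ in a stage $(N',D')\in\cS$, and we may take this stage above $(N,D)$. By Lemma \ref{def-lem}, $N'\vDash\psi(\xi,c,D')$. So there are $p\in\bC$ and a $D$-name $\dot D$ such that $p$ forces $\psi(\xi,c,\dot D)$ over $N$. The part of $\bC$ below $p$ is isomorphic to $\bC$. Moving $\dot D$ along this isomorphism, we get a $D$-name for which \emph{every} condition forces $\psi$.

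The existence of such a name is a statement in $N$. Using choice in $N$, fix a sequence $\seq{\dot D_\xi\mid\xi<\theta}\in N$ of $D$-names such that $\bC$ forces $\psi(\xi,c,\dot D_\xi)$ for each $\xi$. By Lemma \ref{amal-lem}, there is a $D$-name $\dot E$ for $\bC^\theta$ that is forced to include every $\dot D_\xi^{\dot g_\xi}$. Since $\bC^\theta\cong\bC$, Lemma \ref{system-lem}.(2) gives a generic $\bar g=\seq{g_\xi\mid\xi<\theta}$ with $(N[\bar g],\dot E^{\bar g})\in\cS$.

For each $\xi$, the stage $(N[g_\xi],\dot D_\xi^{g_\xi})$ lies below $(N[\bar g],\dot E^{\bar g})$, so it is in $\cS$. It satisfies $\psi$, so Lemma \ref{def-lem} gives $a\in N[g_\xi]$ with $F(a)\in X_\xi$. Applying Lemma \ref{def-lem} again, this time to the larger stage,
$$N[\bar g]\vDash\forall\xi<\theta\,\exists a\ \phi^*(a,\xi,c,\dot E^{\bar g}).$$
Choose a sequence of witnesses $\seq{a_\xi\mid\xi<\theta}$ in $N[\bar g]$. This sequence is in $W$, and $\xi\mapsto F(a_\xi)$ is a choice function.\epf

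\noindent{\bf Proof of Theorem \ref{main-thm}:} By Lemma \ref{def-lem}, any set in $W$ that is included in an element of $V$ belongs to a stage. Stages add no sequences of length $<\kappa$ to $V$. This gives the second half of (1), and the first half follows by induction on rank. In particular, $\kappa$ is inaccessible and $I=\cP_\kappa\lambda$ in $W$. Item (2) is Lemma \ref{ac-lem}.

For (3), note that each sequence of fewer than $\kappa$ subsets of $I$ in $W$ belongs to a stage $(N,D)\in\cS$, and $U\cap N=D$. So $U$ is a fine, $\kappa$-complete ultrafilter in $W$. Now apply Lemma \ref{los-lem}.

For (4), suppose that $(N,D)$ supports a well-ordering of $\cP(\kappa)^W$. Each subset of $\kappa$ in $W$ is definable from this well-ordering and an ordinal. So it is supported by $(N,D)$, and hence belongs to $N$. But any larger stage in $\cS$ has a subset of $\kappa$ that is not in $N$. Thus $\cP(\kappa)$ is not well-orderable, and $\kappa$ is not critical by (1) and Lemma \ref{reflect-lem}.

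For (5), suppose that $\mu\neq\kappa$ is critical in $W$, and let $Z$ be a nonprincipal, $\mu$-complete ultrafilter on $\mu$ in $W$. If $\mu<\kappa$, then $Z\in W_\kappa=V_\kappa$, so $\mu$ is measurable in $V$. If $\mu>\kappa$, let $(N,D)$ support $Z$. Then $Z\cap\cP(\mu)^N\in N$, so $\mu$ is measurable in $N$ and inaccessible in $V$. Both cases contradict the hypothesis.\epf

\noindent{\bf Proof of Theorem \ref{intro-thm}:} Start with the model of Fact \ref{ag-fact}. If it has an inaccessible above $\kappa$, cut it off at the first one. Then apply Theorem \ref{main-thm} with $\lambda=\theta=\kappa$.\epf

\begin{remark}
In $W$, the ultrapower of $W_{\kappa+1}$ by $U$ is an $\bL_{\kappa,\kappa}$-elementary extension, by Lemma \ref{los-lem}. So it has no infinite descending sequences. It is nevertheless ill-founded, since otherwise its transitive collapse would witness that $\kappa$ is critical.
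\end{remark}

\section{Critical cardinals without compactness}\label{converse-sec}

We turn to Question \ref{dko-q}.(3). Karagila and Yuan \cite{ky} showed that the embeddings at a fully critical cardinal can all fail to have closed targets. As pointed out in \cite{dko}, this blocks the usual proof of compactness. We give a theory for which compactness fails.

\begin{theorem}\label{converse-thm}
Suppose that $V\vDash ZFC$, $\kappa$ is measurable, and $2^\kappa=\kappa^+$. There is a model $W$ of $ZF$, between $V$ and a generic extension of $V$, in which $\kappa$ is fully critical and $\bL_{\omega_1,\omega_1}$ is not $\kappa$-chain compact.
\end{theorem}

The hypothesis holds in the canonical inner model for a measurable cardinal. The proof lifts an embedding to a choiceless intermediate model, as in \cite{hk,ky}.

\medskip
\pf Let $E$ be the set of infinite successor cardinals below $\kappa$, and let $\bP$ be the Easton support product of $\Add(\alpha,1)$ for $\alpha\in E$. Since $|\bP|=\kappa$, it preserves $\kappa^+$. Let $G$ be generic, adding the sets $c_\alpha\subset\alpha$. Set
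$$A=\{(\alpha,c_\alpha\triangle y)\mid\alpha\in E,\ y\in\cP(\alpha)^V\}\qquad\text{and}\qquad W=V(A).$$
For finite $s\subset E$, let $c\rest s=\seq{c_\alpha\mid\alpha\in s}$, and let $A\rest s$ be the set of pairs in $A$ whose first coordinate is in $s$. Then $A\rest s\in V[c\rest s]\subset W$. Below, $t$ denotes a set of the form $V_\gamma\cup\tc(\{A\})$ with $\gamma\geq\kappa$.

\medskip
\noindent{\bf Claim 1:} $\kappa$ is fully critical in $W$.

Let $j:V\to\cM$ be the ultrapower by a normal measure on $\kappa$. Then $j(\bP)=\bP\times\bQ$, where $\bQ$ is the part indexed by cardinals above $\kappa$. In $V$, the poset $\bQ$ is closed under descending $\kappa$-sequences and has only $\kappa^+$-many dense sets from $\cM$. So there is $H\in V$ that is $\bQ$-generic over $\cM$. Since $G$ is generic over $V\supset\cM[H]$ and $j$ fixes $\bP$ pointwise, $j$ lifts to $j:V[G]\to\cM[G\times H]$.

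We have $j(A)=A\cup A'$, where $A'$ is computed from $\cM$ and $H$, and so belongs to $V$. The elements of $\tc(A)$ have rank below $\kappa$, so $j$ fixes them. It follows that both $j(t)$ and $j\rest t$ are in $W$. For $\beta\in\ON$ and $z\in t^{<\omega}$,
$$j(F_t(\beta,z))=F_{j(t)}(j(\beta),j\circ z).$$
Given $\alpha>\kappa$, choose $t$ with $W_\alpha\in L(t)$. The displayed equation shows that $j(W_\alpha)$ and $j\rest W_\alpha$ are in $W$. The first is transitive, and the second is an elementary embedding into it with critical point $\kappa$.

\medskip
\noindent{\bf Claim 2:} $W$ has no $\omega$-sequence of elements of $A$ with distinct first coordinates.

Each element of $W$ is definable in $V[G]$ from $A$, parameters in $V$, and some $c\rest s$ with $s$ finite. Consider the automorphisms of $\bP$ that flip a ground model set of bits at coordinates outside $s$. They preserve $A$ and $c\rest s$, and they can make any two conditions compatible outside $s$. So each set of ordinals in $W$ belongs to some $V[c\rest s]$. A sequence as in the claim is coded by a set of ordinals. It would then put $c_\alpha$ in $V[c\rest s]$ for some $\alpha\notin s$, contradicting genericity.

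\medskip
\noindent{\bf Claim 3:} In $W$, every set is covered by a $\kappa$-sequence of well-orderable sets.

A given set is included in $F_t[\delta\times t^{<\omega}]$ for some $t$ and $\delta$. For finite $s\subset E$, the set $t_s=V_\gamma\cup\{A\}\cup\tc(A\rest s)$ is well-orderable in $W$, and $t$ is the directed union of the $t_s$. So the sets $F_t[\delta\times t_s^{<\omega}]$ form the required cover.

\medskip
In $V$, fix functions $f_\beta:\kappa\to E$ for $\beta<\kappa^+$, any two of which agree only on a bounded set. Our language has a binary relation $\sim$ and unary predicates $P_\beta$ for $\beta<\kappa^+$. Let $T$ consist of the following sentences:
\begin{enumerate}
\item $\sim$ is an equivalence relation, and $\neg\exists\seq{x_n\mid n<\omega}\bigwedge_{m<n<\omega}x_m\not\sim x_n$;
\item $P_\beta$ is a (nonempty) $\sim$-class, for each $\beta$; and
\item $P_\beta$ and $P_{\beta'}$ are disjoint, for $\beta\neq\beta'$.
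\end{enumerate}
For $\xi<\kappa$, let $T_\xi$ contain (1), (2), and those instances of (3) for which $f_\beta$ and $f_{\beta'}$ differ at every $\zeta\geq\xi$. This is an increasing sequence with union $T$. To satisfy $T_\xi$ in $W$, take the universe $A$, let $\sim$ compare first coordinates, and let $P_\beta$ be the class with first coordinate $f_\beta(\xi)$. Claim 2 gives (1).

Suppose that $T$ has a model in $W$. Cover its universe by $\seq{Y_i\mid i<\kappa}$ as in Claim 3, and send each $\beta<\kappa^+$ to the least $i$ such that $P_\beta$ meets $Y_i$. Some $i$ is the image of infinitely many $\beta$. A well-ordering of $Y_i$ now selects elements from $\omega$-many distinct classes, contradicting (1).\epf

\section{Defining well-foundedness}\label{wf-sec}

The model of Section \ref{main-sec} already answers Question \ref{dko-q}.(2), even in the presence of $AC_\theta$. If we give up countable choice, then large cardinals are not needed, and the conclusion holds for all of $\bL_{\infty,\infty}$.

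\begin{theorem}\label{wf-thm}
Suppose that there is an infinite, Dedekind-finite linear order, and let $\mu$ be regular and uncountable. Then any $\bL_{\mu,\mu}$-theory that holds in every well-order has a model that is an ill-founded linear order.
\end{theorem}

\pf We use the standard back-and-forth relations. All tuples have length $<\mu$. For linear orders $L,K$ with tuples $\bar x,\bar y$, say that $(L,\bar x)\equiv_\delta(K,\bar y)$ iff
\begin{itemize}
\item $\bar x$ and $\bar y$ have the same atomic type; and
\item for each $\epsilon<\delta$ and $\bar x'$ from $L$, there is $\bar y'$ from $K$ with $(L,\bar x\bar x')\equiv_\epsilon(K,\bar y\bar y')$, and vice versa.
\end{itemize}
Three facts follow by induction on $\delta$, with no use of choice. The relation $\equiv_\delta$ preserves formulas of quantifier rank at most $\delta$. It is preserved by finite ordered sums. Its classes are indexed by a set of invariants.

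Let $\gamma$ bound the quantifier ranks in the theory. The additively indecomposable ordinals of cofinality $\mu$ form a proper class, so two of them, $\rho<\rho'$, satisfy $\rho\equiv_\gamma\rho'$. Then
$$\rho+\rho\equiv_\gamma\rho+\rho'=\rho'\equiv_\gamma\rho,$$
and so $\rho\cdot n\equiv_\gamma\rho$ for $1\leq n<\omega$.

For a linear order $B$, let $L_B$ be the ordered sum of copies of $\rho$ indexed by $1+B$; call these copies \emph{blocks}. We show by induction on $\delta\leq\gamma$ that $L_B\equiv_\delta\rho$ for every finite or Dedekind-finite $B$. Fix $\epsilon<\delta$.

A tuple $\bar y$ in the first block of $L_B$ is bounded by some $\eta<\rho$. We have $L_B\cong\eta+L_B$ and $\rho=\eta+\rho$. So the induction hypothesis gives
\begin{equation}\label{block-eq}
(L_B,\bar y)\equiv_\epsilon(\rho,\bar y).
\end{equation}
This provides an answer to each tuple from $\rho$.

Now let $\bar x$ be a tuple from $L_B$. Since $B$ has no infinite well-orderable subset, $\bar x$ meets only finitely many blocks. Cut $L_B$ at the beginning of each of these blocks. This writes $L_B$ as a sum of finitely many orders $L_{B_i}$, for $i<n$, where $B_i\subset B$ and the part of $\bar x$ in $L_{B_i}$ lies in its first block. Applying (\ref{block-eq}) to each summand, we get $\bar y$ with $(L_B,\bar x)\equiv_\epsilon(\rho\cdot n,\bar y)$. Since $\rho\cdot n\equiv_\gamma\rho$, there is $\bar y'$ with $(\rho\cdot n,\bar y)\equiv_\epsilon(\rho,\bar y')$. This completes the induction.

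If $B$ is infinite and Dedekind-finite, then it is not a well-order. So $L_B$ is an ill-founded model of the theory.\epf

Cohen's basic model has an infinite, Dedekind-finite set of reals, and all of its successor cardinals are regular \cite[Chapter 5]{jechac}. This gives the following.

\begin{cor}
If $ZF$ is consistent, then it is consistent with $ZF$ that no set of $\bL_{\infty,\infty}$-sentences defines well-foundedness.
\end{cor}

\section{Second-order logic}\label{second-sec}

We recall the definitions used in \cite{dko}. Let $\aleph^*(X)$ be the least nonzero ordinal onto which $X$ has no surjection. A logic is \emph{$\mu$-compact} iff a theory $T$ is satisfiable whenever every $T_0\subset T$ with $\aleph^*(T_0)\leq\mu$ is satisfiable. A cardinal $\kappa$ is \emph{weakly extendible} iff for each $\alpha>\kappa$ there is an elementary $j:V_\alpha\to V_\beta$ with critical point $\kappa$. It is \emph{extendible} iff we can also require $j(\kappa)>\alpha$. Finally, $\lambda$ is \emph{rank-Berkeley} iff for all $\alpha<\lambda<\zeta$ there is an elementary $j:V_\zeta\to V_\zeta$ that fixes $\lambda$ and has critical point strictly between $\alpha$ and $\lambda$.

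Question 4.4 of \cite{dko} asks whether second-order logic $\bL^2$ can be chain compact at some cardinal without being compact at any. It is posed there as a reformulation of the problem of separating weak extendibility from extendibility. These two problems turn out to have different answers.

\begin{theorem}\label{second-thm}\
\begin{enumerate}
\item $ZF$ proves that, if $\bL^2$ is $\kappa$-chain compact or $\kappa$ is weakly extendible, then $\bL^2$ is $\mu$-compact for some $\mu$.
\item If $ZF$ is consistent with a rank-Berkeley cardinal, then it is consistent with the existence of a weakly extendible cardinal and no extendible cardinal.
\end{enumerate}
\end{theorem}

The proof of (1) combines Magidor's compactness argument \cite{magidor} with a closure argument. Similar arguments are used by Goldberg \cite{goldberg} and Mohammd \cite{mohammd} to obtain variants of supercompactness and extendibility from choiceless large cardinals. For (2), Mohammd \cite{mohammd} has a model with a rank-Berkeley cardinal and no extendible cardinal, starting from a stronger hypothesis; see \cite[Section 4]{dko}.

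\medskip
\pf (1) Under either hypothesis, for each limit $\gamma>\kappa$ there is an elementary $j:V_\gamma\to V_\beta$ with critical point at most $\kappa$. To get this from chain compactness, take the elementary diagram of $V_\gamma$, Magidor's sentence saying that the model is isomorphic to a limit level of the cumulative hierarchy \cite[Fact 2.2]{dko}, and the sentences $c_i<c<c_\kappa$ for $i<\kappa$.

\medskip
\noindent{\bf Claim:} There is an ordinal $\mu$ such that, for every $\alpha>\mu$, some elementary $j:V_\gamma\to V_\beta$ with $\gamma>\alpha$ has $j(\mu)>\alpha$.

Suppose not. For each $\mu$, let $h(\mu)$ be the least $\alpha>\mu$ for which there is no such $j$. Let $C$ be the club class of limit ordinals closed under $h$. By reflection, there is $\delta>\kappa$ of cofinality $\omega$ such that $\delta\in C$, the set $C\cap\delta$ has order type $\delta$, and $V_\delta$ computes $h\rest\delta$ correctly.

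Take $j:V_\gamma\to V_\beta$ with $\gamma>\delta$ limit and with critical point $\kappa_0\leq\kappa$. For $\mu<\delta$, we have $j(\mu)\leq h(\mu)<\delta$. Since $\delta$ has cofinality $\omega$, this gives $j(\delta)=\delta$, so $j$ restricts to an elementary embedding of $V_\delta$ into itself. Let $\mu$ be the $\kappa_0$th element of $C$. Then $j(\mu)$ is the $j(\kappa_0)$th element of $C$, which is greater than $h(\mu)$. This contradiction proves the claim.
\medskip

Any larger ordinal has the same property, so we may assume that $\mu$ is a cardinal. Let $T$ be an $\bL^2$-theory such that each subset with no surjection onto $\mu$ is satisfiable. Choose a limit $\alpha>\mu,\aleph^*(T)$ such that $V_\alpha$ contains $T$ and a model of each of these subsets, and take $j$ as in the claim. Limit levels of the cumulative hierarchy are correct about second-order satisfaction. So by elementarity, each subset of $j(T)$ with no surjection onto $j(\mu)$ is satisfiable. Since $j(\mu)>\aleph^*(T)$, this applies to $j[T]$. But $j[T]$ is a renaming of $T$, so $T$ is satisfiable.

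\medskip
(2) Let $\lambda$ be rank-Berkeley. Some $\kappa<\lambda$ is the critical point of an embedding $V_\zeta\to V_\zeta$ for unboundedly many $\zeta$. Restricting these embeddings shows that $\kappa$ is weakly extendible. So it suffices to find a model with a rank-Berkeley cardinal and no extendible cardinal.

Suppose that $\nu$ is extendible, and take a witnessing embedding with $j(\nu)>\lambda$. Since $V_\nu\vDash ZF$, we have $V_{j(\nu)}\vDash ZF$, and $\lambda$ is rank-Berkeley in $V_{j(\nu)}$. Let $\eta$ be least such that $V_\eta$ is a model of $ZF$ with a rank-Berkeley cardinal. Then $V_\eta$ has no extendible cardinal, or else the same argument inside $V_\eta$ would give a smaller such ordinal.\epf

\begin{remark}
In the model from (2), $\bL^2$ has a compactness cardinal and there is no extendible cardinal. So the last assertion of \cite[Proposition 4.2]{dko}, that the least compactness cardinal of $\bL^2$ is the least extendible, is not provable in $ZF$ unless rank-Berkeley cardinals are inconsistent. The difficulty is that an embedding can send $\mu$ very high without doing the same to its critical point. This does not affect the characterization of extendibility by $\bL^2_{\kappa,\kappa}$ in that proposition.
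\end{remark}

We close by returning to Theorem \ref{main-thm}. Its compactness is limited to a degree $\lambda$ fixed in advance, because \L o\'s' Theorem is obtained from $AC_\theta$. Also, Lemma \ref{amal-lem} gives no control over normality, which in $ZFC$ corresponds to compactness for omitting types \cite{boney}. We have not settled the following.

\begin{question}\
\begin{enumerate}
\item Does $ZF$ prove that $\kappa$ is critical if $\kappa$ is uncountable and $\bL_{\kappa,\kappa}$ is $\kappa$-compact for arbitrary theories?
\item Can the ultrafilter in Theorem \ref{main-thm} be normal?
\item What is the exact consistency strength of the conclusion of Theorem \ref{intro-thm}?
\end{enumerate}
\end{question}

\end{document}
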